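\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{prop}[dfn]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Kt}{\mathrm{K3}^{[2]}}

\begin{document}
\title{LAGRANGIAN CORRESPONDENCES FOR ISOGENOUS CUBIC FOURFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that two smooth cubic fourfolds are isogenous if and only if their Fano varieties of lines have a common generically finite cover, of the same degree over both, on which the symplectic forms agree. For cubics without planes, the same holds for the symplectic eightfolds that contain them as Lagrangian submanifolds. More generally, every rational Hodge isometry between the transcendental parts of projective fourfolds of $\Kt$ type with a divisor class of square $6k^2$ comes from an irreducible Lagrangian subvariety of the product.
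\end{abstract}
\maketitle

\section{INTRODUCTION}

\subsection{Motivation and results}
Several holomorphic symplectic manifolds are attached to a cubic fourfold $X$. One is its Fano variety of lines $F(X)$ \cite{BD}. If $X$ contains no plane, another is the eightfold $Z(X)$ of Lehn, Lehn, Sorger and van Straten, in which $X$ is Lagrangian \cite{LLSS}. For a very general $X$ containing a plane, Ouchi \cite{Ou} built such an eightfold from a twisted K3 surface. In that case one surface controls all these manifolds, whereas a very general cubic fourfold has no associated K3 surface.

We show that a substitute for this surface exists up to finite covers, and that it depends only on the rational polarized Hodge structure of $X$. This leads to a geometric form of the Torelli theorem with rational coefficients. Write $T(Y)\subset H^2(Y,\Q)$ for the transcendental part of a projective holomorphic symplectic manifold $Y$, with its Beauville--Bogomolov form $q$.

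\begin{thm}\label{mainthm}
Let $Y$ and $Y'$ be projective holomorphic symplectic fourfolds of $\Kt$ type. Assume that $\NS(Y)$ contains a class of square $6k^2$ for some integer $k>0$. Let $\varphi\colon T(Y)\to T(Y')$ be a Hodge isometry and let $\lambda\in\Q^*$. Then there are a smooth projective fourfold $\Gamma$ and generically finite surjective morphisms $p\colon\Gamma\to Y$ and $p'\colon\Gamma\to Y'$ such that
\[ p^*a=\lambda\, p'^*\varphi(a)\quad\text{for all } a\in T(Y),\qquad \deg p=\lambda^4\deg p'.\]
\end{thm}

If $\sigma$ is a symplectic form on $Y$, the image of $\Gamma$ in $Y\times Y'$ is thus an irreducible Lagrangian subvariety for $\pr_1^*\sigma-\lambda\,\pr_2^*\varphi(\sigma)$. The hypothesis holds for every $F(X)$ and on infinitely many $20$-dimensional polarized families. By the Hasse--Minkowski theorem it also holds whenever the Picard number is at least four.

Two cubic fourfolds are \emph{isogenous} if the transcendental parts of their rational middle cohomology are Hodge isometric.

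\begin{cor}\label{cubic}
For cubic fourfolds $X$ and $X'$, the following are equivalent.
\begin{itemize}
\item[(a)] $X$ and $X'$ are isogenous.
\item[(b)] $F(X)$ and $F(X')$ have a common generically finite cover, of the same degree over both, on which their symplectic forms are proportional.
\end{itemize}
If neither cubic contains a plane, these are also equivalent to the following.
\begin{itemize}
\item[(c)] $Z(X)$ and $Z(X')$ have such a common cover.
\end{itemize}
\end{cor}

The K3 surface of a cubic containing a plane then controls the whole isogeny class.

\begin{cor}\label{plane}
Let $X_0$ be a cubic fourfold containing a plane with smooth discriminant sextic, and let $S$ be the double plane branched along the sextic. If $X$ is isogenous to $X_0$, then $F(X)$ and $S^2$ have a common generically finite cover on which their symplectic forms agree. If $X$ contains no plane, so do $Z(X)$ and $S^4$.
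\end{cor}

\subsection{Background}
Buskin \cite{Bu} and Huybrechts \cite{Hu19} proved that rational Hodge isometries of K3 surfaces are algebraic. Markman \cite{Ma24} extended this to all projective manifolds of $\mathrm{K3}^{[n]}$ type. Their cycles are characteristic classes of twisted sheaves.

Algebraicity expresses $\varphi$ as a rational combination of maps $p'_*p^*$. Theorem \ref{mainthm} gives an equality of two \emph{pull-backs} to one variety, which is much more restrictive. It is compatible with cup products, and it forces $p$ and $p'$ to have the same ramification divisor. Correspondences with the last property are Voisin's $K$-isocorrespondences \cite{Vo04}.

The closest earlier constructions are also Voisin's. They are the rational self-map of $F(X)$ with multiplier $-2$ \cite{Vo04}, the rational map $F(X)^2\dashrightarrow Z(X)$ \cite{Vo16}, and the surface decompositions of \cite{Vo18}. Each of them involves a single cubic. Theorem \ref{mainthm} compares different manifolds, including those of Picard number one, which have neither Lagrangian fibrations nor contractions.

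We do not know whether the hypothesis on $\NS(Y)$ can be removed. Our method uses it in an essential way, and it gives no information on the rationality of $X$.

\subsection{Strategy for Theorem \ref{mainthm}}
By specialization, it is enough to treat very general pairs $Y,Y'$. We pass to tenfolds with the same transcendental Hodge structure and Picard number two.

Let $J(X)$ be the compactified intermediate Jacobian fibration of $X$ \cite{LSV}. Following Voisin's method, we relate $J(X)$ to the fifth power of a surface $\Sigma_X$. As in \cite{Hu19}, we factor an isogeny into reflections. For a single reflection, a twist of $J(X)$ is birational to a twist of $J(X')$. Pairs of Lagrangian fibrations are used for another purpose in \cite{HS}.

It remains to descend from dimension ten to dimension four. We do this with cancellation lemmas for products of surfaces. They show that $\Sigma_X$ and $\Sigma_{X'}$ are in correspondence. Applied to the exceptional divisor of O'Grady's tenfold, they also show that $Y$ is in correspondence with $\Sigma_X^2$ for a suitable $X$.

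\subsection*{Construction of this paper}
Section 2 collects the known results that we use, and Section 3 states the main proposition. The cancellation lemmas are in Section 4. Sections 5 and 6 prove the main proposition. Section 7 deduces Theorem \ref{mainthm} and its corollaries.

\subsection*{Notation}
The ground field is $\CC$. Varieties are irreducible and cubic fourfolds are smooth. A holomorphic symplectic manifold is compact K\"ahler and simply connected, with $H^{2,0}$ spanned by a symplectic form. We resolve singularities and rational maps without comment when pulling back holomorphic forms. We write $\mathbb{U}=\Z e\oplus\Z f$ for the hyperbolic plane, with $(e,e)=(f,f)=0$ and $(e,f)=1$.

\section{PRELIMINARY}

\subsection{Symplectic correspondences}

\begin{dfn}
A symplectic pair $(Y,\sigma)$ is a smooth projective variety $Y$ of dimension $2n$ with a holomorphic $2$-form $\sigma$ such that $\sigma^n\neq0$. For $n=1$ we call it a symplectic surface. A product of pairs carries the sum of the pulled back forms.

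We write $(Y,\sigma)\sim(Y',\sigma')$ if there are a smooth projective variety $\Gamma$ and generically finite surjective morphisms $p\colon\Gamma\to Y$ and $p'\colon\Gamma\to Y'$ with $p^*\sigma=p'^*\sigma'$.
\end{dfn}

\begin{rem}\label{basic}
The relation $\sim$ is an equivalence relation: to compose, take a component of the fibre product that dominates the middle variety. It is preserved by products and by multiplying both forms by the same constant.

Suppose that $\dim Y=\dim Y'=2n$. To prove $(Y,\sigma)\sim(Y',\sigma')$, it suffices to find $\Gamma$ of any dimension with $p$ surjective and $p^*\sigma=p'^*\sigma'$. Indeed, a general $2n$-dimensional complete intersection in $\Gamma$ still dominates $Y$. It dominates $Y'$ because $p'^*\sigma'^n\neq0$ on it.
\end{rem}

\begin{lem}\label{hodge}
Let $Y$ and $Y'$ be deformation equivalent projective holomorphic symplectic manifolds of dimension $2n$, and let $(\Gamma,p,p')$ give $(Y,\sigma)\sim(Y',\sigma')$. Then there is an isomorphism of Hodge structures $\psi\colon T(Y)\to T(Y')$ with $p^*=p'^*\psi$ on $T(Y)$. It multiplies $q$ by $(\deg p/\deg p')^{1/n}$.
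\end{lem}
\begin{proof}
The maps $p^*$ and $p'^*$ are injective. Both $p^*T(Y)$ and $p'^*T(Y')$ equal the smallest rational Hodge substructure of $H^2(\Gamma,\Q)$ whose complexification contains $p^*\sigma$. This defines $\psi$. The Fujiki relation gives $\deg p\cdot q(a)^n=\deg p'\cdot q(\psi a)^n$. So $\psi$ multiplies $q$ by a constant, which is positive because $\psi(\sigma+\bar\sigma)=\sigma'+\bar\sigma'$.
\end{proof}

\subsection{Holomorphic symplectic manifolds}

\begin{thm}\label{known}
The following hold.
\begin{itemize}
\item[(a)] \textup{(\cite{Hu99})} A holomorphic symplectic manifold with an integral $(1,1)$-class of positive square is projective.
\item[(b)] \textup{(\cite{Ve13}, \cite{Ma11}, \cite{On})} Two manifolds of $\Kt$ type, or two manifolds of OG10 type, are bimeromorphic if their integral second cohomology groups are Hodge isometric.
\item[(c)] \textup{(\cite{MO}, Section 2)} The isometry group of the OG10 lattice is transitive on primitive isotropic vectors.
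\item[(d)] \textup{(\cite{CMP})} Every projective manifold of $\Kt$ type contains a uniruled divisor.
\item[(e)] \textup{(\cite{Ve15}, Theorem 1.10; \cite{SV}, Theorem 4.7)} Let $\pi\colon J\to\PP^n$ be a Lagrangian fibration of a holomorphic symplectic manifold $(J,\sigma)$, and let $\omega$ be the Fubini--Study form. For $t\in\CC$, the form $\sigma+t\pi^*\omega$ is holomorphic symplectic for a K\"ahler complex structure $J_t$ on the same differentiable manifold. The map $\pi\colon J_t\to\PP^n$ is holomorphic, and the complex structure of its smooth fibres does not depend on $t$.
\end{itemize}
\end{thm}

Let $D$ be a uniruled prime divisor in a projective holomorphic symplectic fourfold $(Y,\sigma)$. Choose a resolution $\tilde D\to D$ on which the maximal rationally connected fibration is a morphism $\tilde D\to B$, with $B$ smooth and projective. The form $\sigma|_{\tilde D}$ is nonzero and descends to a form $\eta_B$ on $B$. Since $\dim B\le2$, the pair $(B,\eta_B)$ is a symplectic surface. We call it the \emph{base} of $D$.

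\subsection{Cubic fourfolds and intermediate Jacobian fibrations}
Let $\Lambda_X$ be the primitive part of $H^4(X,\Z)$, with the sign of the intersection form reversed and the Hodge structure twisted to weight two. The underlying lattice $\Lambda$ is even of signature $(2,20)$. The Pl\"ucker class on $F(X)$ has square $6$, and its orthogonal complement is Hodge isometric to $\Lambda_X$ \cite{BD}.

We call $X$ \emph{non-special} if $\Lambda_X$ has no nonzero Hodge class. Let $U\subset\PP^5$ be the set of hyperplanes $H$ such that $X\cap H$ is smooth.

\begin{thm}\label{cubics}
The following hold.
\begin{itemize}
\item[(a)] \textup{(\cite{La}, \cite{Lo})} Let $\sigma\in\Lambda_\CC$ satisfy $(\sigma,\sigma)=0$, $(\sigma,\bar\sigma)>0$ and $\sigma^\perp\cap\Lambda=0$. Then the resulting Hodge lattice is isomorphic to $\Lambda_X$ for a cubic fourfold $X$.
\item[(b)] \textup{(\cite{LSV}, \cite{Sa})} The family $J_U\to U$ of intermediate Jacobians of the threefolds $X\cap H$ extends to a Lagrangian fibration $\pi\colon J(X)\to\PP^5$ of a projective manifold of OG10 type.
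\item[(c)] \textup{(\cite{DMS}, Theorem 4.6)} There is a Hodge isometry $H^2(J(X),\Z)\simeq\Lambda_X\oplus\mathbb{U}$ that sends $\pi^*c_1(\mathcal{O}(1))$ to $f$. Here $\mathbb{U}$ has type $(1,1)$.
\end{itemize}
\end{thm}

\begin{lem}\label{group}
Let $\sigma_J$ be a symplectic form on $J(X)$.
\begin{itemize}
\item[(a)] The addition map $J_U\times_UJ_U\to J_U$ pulls $\sigma_J$ back to $\pr_1^*\sigma_J+\pr_2^*\sigma_J$. Multiplication by an integer $m$ satisfies $[m]^*\sigma_J=m\sigma_J$.
\item[(b)] A very general fibre of $\pi$ is a simple abelian variety.
\end{itemize}
\end{lem}
\begin{proof}
The zero section is a rational map from $\PP^5$, so $\sigma_J$ vanishes on it. Action-angle coordinates then identify $(J_U,\sigma_J)$, as a family of groups, with a quotient of $T^*U$ with its canonical form. This gives (a). The monodromy group on $H^3(X\cap H,\Q)$ is Zariski dense in the symplectic group (\cite{De74}, Th\'eor\`eme 5.10), which gives (b).
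\end{proof}

\section{FORMULATION OF THE MAIN PROPOSITION}

\begin{dfn}
For a non-special cubic fourfold $X$, choose a uniruled prime divisor in $F(X)$ and let $(\Sigma_X,\eta_X)$ be its base.
\end{dfn}

\begin{prop}\label{main}
Let $X$ and $X'$ be non-special cubic fourfolds.
\begin{itemize}
\item[(a)] We have $(J(X),\sigma_J)\sim(\Sigma_X,\eta_X)^5$ for some symplectic form $\sigma_J$.
\item[(b)] We have $(\Sigma_X,\eta_X)\sim(\Sigma_X,\lambda\eta_X)$ for all $\lambda\in\Q^*$.
\item[(c)] If $X$ and $X'$ are isogenous, then $(\Sigma_X,\eta_X)\sim(\Sigma_{X'},c\,\eta_{X'})$ for some $c\in\CC^*$.
\end{itemize}
Let $Y$ be a projective fourfold of $\Kt$ type and Picard number one, with a divisor class of square $6k^2>0$.
\begin{itemize}
\item[(d)] There is a non-special cubic fourfold $X$ such that $\Lambda_X\otimes\Q$ is Hodge isometric to $T(Y)$ and $(Y,\sigma)\sim(\Sigma_X,\eta_X)^2$ for some symplectic form $\sigma$.
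\end{itemize}
\end{prop}

Taking $X'=X$ in (c), we see that the choice of divisor does not matter, up to $\sim$ and scaling. Parts (a)--(c) are proved in Section 5 and part (d) in Section 6.

\section{CANCELLATION FOR PRODUCTS OF SURFACES}

A $2$-form on a surface vanishes on every curve. We will remove a factor from a product of surfaces by confining it to a curve. The next lemma tells us which factors and which curves to choose.

\begin{lem}\label{linear}
Let $P_1,\dots,P_r$ be two-dimensional symplectic vector spaces and let $K\subset\bigoplus P_i$ be an isotropic subspace. Then there are a subset $I\subset\{1,\dots,r\}$ and linear forms $\alpha_i\in P_i^*$, one for each $i\in I$, whose restrictions form a basis of $K^*$.
\end{lem}
\begin{proof}
Choose forms $\alpha_i\in P_i^*$, $i\in I$, that are independent on $K$, with $|I|$ as large as possible. Suppose that they all vanish on some nonzero $v\in K$. By maximality, every form on $P_j$ with $j\notin I$ vanishes on $v$. Hence $v\in\bigoplus_{i\in I}\ker\alpha_i$. Pairing with $v$ is then a nontrivial linear combination of the $\alpha_i$. It vanishes on $K$ because $K$ is isotropic, a contradiction.
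\end{proof}

\begin{lem}\label{cancel}
Let $(\Sigma,\eta)$ and $(\Sigma',\eta')$ be symplectic surfaces. If $(\Sigma,\eta)^m\sim(\Sigma',\eta')^m$ for some $m\geq1$, then $(\Sigma,\eta)\sim(\Sigma',\eta')$.
\end{lem}
\begin{proof}
Let $\Gamma$ be a correspondence. Denote its projections to $\Sigma$ by $u_1,\dots,u_m$ and those to $\Sigma'$ by $u_{m+1},\dots,u_{2m}$. Put
\begin{equation}\label{two}
\tau:=\sum_{i\le m}u_i^*\eta=\sum_{j>m}u_j^*\eta'.
\end{equation}
Take a general point $x\in\Gamma$. Let $P_i$ be the tangent plane at $u_i(x)$, with the form $\eta$ for $i\le m$ and $-\eta'$ for $i>m$. Then $T_x\Gamma$ is an isotropic subspace of $\bigoplus P_i$ of dimension $2m$. By Lemma \ref{linear}, we can choose one rational function on each of the $2m$ surfaces so that their pull-backs $t_1,\dots,t_{2m}$ are local coordinates at $x$.

Near $x$, the $i$-th summand in (\ref{two}) is divisible by $dt_i$. Write $\partial_i=\partial/\partial t_i$. The first expression for $\tau$ shows that $\tau(\partial_j,\partial_{j'})=0$ for $j,j'>m$. The second shows that $\tau(\partial_i,\partial_{i'})=0$ for $i,i'\le m$. Since $\tau_x\neq0$, we have $\tau_x(\partial_i,\partial_j)\neq0$ for some $i\le m<j$.

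Let $W\subset\Gamma$ be the irreducible surface through $x$ on which all $t_l$ with $l\neq i,j$ are constant. On $W$, equation (\ref{two}) becomes $u_i^*\eta=u_j^*\eta'\neq0$.
\end{proof}

\begin{lem}\label{cut}
Let $(Y,\sigma)$ be a symplectic pair of dimension $2n$ and let $(\Sigma,\eta)$ be a symplectic surface. Let $G$ be a smooth projective variety of dimension $n+r$, with a surjective morphism $g\colon G\to Y$ and a morphism $u=(u_i)\colon G\to\Sigma^r$ that is generically finite onto its image. If $g^*\sigma=\sum u_i^*\eta$, then $(Y,\sigma)\sim(\Sigma,\eta)^n$.
\end{lem}
\begin{proof}
Take a general point $x\in G$ and put $P_i=T_{u_i(x)}\Sigma$. If $\eta$ is nonzero at $u_i(x)$, we give $P_i$ the form $\eta$. Otherwise $u_i(G)$ has dimension at most one, and we give $P_i$ any symplectic form. In both cases the form on $P_i$ pulls back to $(u_i^*\eta)_x$.

The space $K=\ker dg_x$ has dimension $r-n$, and $du_x$ embeds it in $\bigoplus P_i$ as an isotropic subspace. Take $I$ and $\alpha_i$ as in Lemma \ref{linear}. For $i\in I$, choose a curve $C_i\subset\Sigma$ that is smooth at $u_i(x)$ with tangent line $\ker\alpha_i$. The component $G'$ of $\bigcap_{i\in I}u_i^{-1}(C_i)$ through $x$ is \'etale over $Y$ at $x$. On $G'$ we have $g^*\sigma=\sum_{i\notin I}u_i^*\eta$, a sum of $n$ terms. Now apply Remark \ref{basic}.
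\end{proof}

The last lemma cancels a factor that is not given as a product of surfaces.

\begin{lem}\label{half}
Let $(Y,\sigma)$ be a projective fourfold of $\Kt$ type and Picard number one, and let $(\Sigma,\eta)$ be a symplectic surface. If $(Y,\sigma)^2\sim(\Sigma,\eta)^4$, then $(Y,\sigma)\sim(\Sigma,\eta)^2$.
\end{lem}
\begin{proof}
Let $\Gamma$ be a correspondence, with maps $(p_1,p_2)\colon\Gamma\to Y^2$ and $u\colon\Gamma\to\Sigma^4$, and let $\tau$ be the common $2$-form. Take a uniruled prime divisor $D\subset Y$, with base $(B,\eta_B)$. Since $Y$ has Picard number one, the class of $D$ contains a K\"ahler form $\omega_Y$. Let $\omega$ be a K\"ahler form on $\Sigma^4$.

The top degree form $p_2^*\omega_Y\wedge u^*\omega\wedge(\tau\bar\tau)^3$ is nonnegative. It is positive at a general point, because there $\tau^3$ is nonzero on every hyperplane of the tangent space. So some component $G$ of the effective divisor $p_2^*D$ satisfies
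\[\int_Gu^*\omega\wedge(\tau\bar\tau)^3>0.\]
The integrand is pulled back by $u$. Hence $u|_G$ is generically finite onto its image, and $\tau^3|_G\neq0$.

After replacing $G$ by a generically finite cover, we can lift $p_2|_G$ to $\tilde D$. We obtain a morphism $G\to Y\times B$ that pulls the product form back to $\tau$. It is surjective since $\tau^3|_G\neq0$. As $\dim G=7$, Lemma \ref{cut} with $(n,r)=(3,4)$ gives
\[(Y,\sigma)\times(B,\eta_B)\sim(\Sigma,\eta)^3.\]

Let $\Gamma'$ be such a correspondence and let $x\in\Gamma'$ be a point where both maps are \'etale. Choose a smooth curve $C\subset B$ through the image of $x$. The component through $x$ of the preimage of $Y\times C$ has dimension five and dominates $Y$. It is generically finite onto its image in $\Sigma^3$, and $\eta_B$ vanishes on it. Lemma \ref{cut} with $(n,r)=(2,3)$ finishes the proof.
\end{proof}

\section{TWISTS OF INTERMEDIATE JACOBIAN FIBRATIONS}

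We start with the surface decomposition of $J(X)$, by the method of \cite{Vo18}.

\begin{proof}[Proof of Proposition \ref{main} (a) and (b)]
Write $J=J(X)$ and $F=F(X)$. Let $D\subset F$ be the divisor with base $(\Sigma_X,\eta_X)$. It is ample, since $F$ has Picard number one.

The variety $\mathcal{F}=\{(\ell,H)\mid\ell\subset X\cap H\}$ is a $\PP^3$-bundle over $F$. For $H\in U$, let $\nu(\ell,H)\in J$ be the Abel--Jacobi image of $3\ell$ minus a plane section of $X\cap H$. Every holomorphic $2$-form on $\mathcal{F}$ comes from $F$. So $\nu^*\sigma_J=c\,\sigma_F$ for a constant $c$.

Let $\mathcal{D}\to U$ be the restriction of $\tilde D\times_F\mathcal{F}$ to $U$. Adding five values of $\nu$ gives a morphism
\[s\colon\mathcal{D}\times_U\mathcal{D}\times_U\mathcal{D}\times_U\mathcal{D}\times_U\mathcal{D}\to J_U.\]
We claim that $s$ has dense image. Take a very general $H$, so that $A=\pi^{-1}(H)$ is simple. The surface of lines of $X\cap H$ contains a curve lying in $D$, because $D$ is ample. The Abel--Jacobi map of this surface is an immersion \cite{CG}, so the image of the curve is a curve $C\subset A$. If a subvariety $V\subset A$ satisfies $\dim(V+C)=\dim V$, then its stabilizer is infinite and $V=A$. Hence the sum of five copies of $C$ is $A$, which proves the claim.

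Take a component of the source of $s$ that dominates $J$. It has five maps $u_i$ to $\Sigma_X$, and Lemma \ref{group} gives $s^*\sigma_J=c\sum u_i^*\eta_X$. In particular $c\neq0$. After rescaling $\sigma_J$, part (a) follows from Remark \ref{basic}.

For an integer $m\neq0$, the rational map $[m]$ gives $(J,\sigma_J)\sim(J,m\sigma_J)$. By (a) and Lemma \ref{cancel}, we get $(\Sigma_X,\eta_X)\sim(\Sigma_X,m\eta_X)$. This implies (b).
\end{proof}

Fix an isometry $\Lambda_X\simeq\Lambda$ and let $\sigma\in\Lambda_\CC$ be the period of $X$. By Theorems \ref{known}(e) and \ref{cubics}(c), the manifold $J(X)_t$ is of OG10 type, with period $\sigma+tf\in(\Lambda\oplus\mathbb{U})_\CC$.

\begin{lem}\label{twist}
If $J(X)_t$ is projective, there is a rational map $J(X)_t\dashrightarrow J(X)$ over $\PP^5$ that is finite and \'etale over a dense open subset of $\PP^5$. It pulls back a symplectic form to a symplectic form.
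\end{lem}
\begin{proof}
Over $U$, the manifold $J(X)_t$ is a torsor under its relative Albanese scheme. This abelian scheme has the same integral variation of Hodge structure as $J_U$, because neither the local system nor the fibres depend on $t$. So it is isomorphic to $J_U$ (\cite{De71}, 4.4.3).

Choose a closed point $z$ of the generic fibre, of degree $m$. The required map sends $x$ to the Albanese class of $mx-z$. The last assertion holds because $h^{2,0}=1$.
\end{proof}

For $b\in\Lambda$ with $(b,b)=2n\neq0$, let $s_b(x)=x-\frac{(x,b)}{n}b$ be the reflection of $\Lambda_\Q$ in $b$.

\begin{lem}\label{reflection}
Let $X$ and $X'$ be cubic fourfolds with periods $\sigma$ and $\sigma'=s_b(\sigma)$. Put $t=(\sigma,b)/n$. Then $J(X)_{-t}$ and $J(X')_t$ are projective and birational.
\end{lem}
\begin{proof}
Define an endomorphism $\rho$ of $\Lambda\oplus\mathbb{U}$ by
\[\rho(x)=x+(x,b)e\quad(x\in\Lambda),\qquad\rho(e)=-e,\qquad\rho(f)=b+ne-f.\]
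The vectors $\rho(e)$ and $\rho(f)$ are isotropic, have pairing one, and are orthogonal to $\rho(\Lambda)$. So $\rho$ preserves the form, and it is therefore an integral isometry. Since $\sigma'=\sigma-tb$ and $(\sigma',b)=-nt$, we have
\[\rho(\sigma'+tf)=\sigma'-nte+t(b+ne-f)=\sigma-tf.\]
By Theorem \ref{known}(b), the two manifolds are bimeromorphic.

The classes $f$ and $\rho(f)$ are orthogonal to $\sigma-tf$, and $(f,\rho(f))=n\neq0$. Thus one of $f\pm\rho(f)$ is an integral $(1,1)$-class of positive square. Both manifolds are projective by Theorem \ref{known}(a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{main} (c)]
The periods of $X$ and $X'$ differ by an isometry of $\Lambda_\Q$. By the Cartan--Dieudonn\'e theorem, it is a product of reflections $s_b$ with $b\in\Lambda$. Apply them to the period of $X$ one at a time. No intermediate period is orthogonal to a nonzero vector of $\Lambda$. By Theorem \ref{cubics}(a), each of them belongs to a cubic fourfold.

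Lemmas \ref{twist} and \ref{reflection}, applied at each step, give $(J(X),\sigma_J)\sim(J(X'),\sigma_{J'})$ for a suitable symplectic form $\sigma_{J'}$. By (a), we have $(\Sigma_X,\eta_X)^5\sim(\Sigma_{X'},c\,\eta_{X'})^5$ for some $c\in\CC^*$. Now apply Lemma \ref{cancel}.
\end{proof}

\section{FROM TENFOLDS TO FOURFOLDS}

We place a given fourfold in a tenfold by deforming O'Grady's singular moduli space.

\begin{lem}\label{ogrady}
Let $Y$ be a projective fourfold of $\Kt$ type. There are a projective manifold $N$ of OG10 type and a prime divisor $\Delta\subset N$ with the following properties.
\begin{itemize}
\item[(a)] We have $q(\Delta)=-6$, and $\Delta^\perp\subset H^2(N,\Q)$ is Hodge isometric to $H^2(Y,\Q)$.
\item[(b)] There are a generically finite cover $E\to\Delta$ and a surjective morphism $(g_1,g_2)\colon E\to Y^2$ such that $\sigma_N|_E=g_1^*\sigma+g_2^*\sigma$ for a symplectic form $\sigma$ on $Y$.
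\end{itemize}
\end{lem}
\begin{proof}
Let $M$ be the moduli space of semistable sheaves with Mukai vector $(2,0,-2)$ on a K3 surface $S$ with a generic polarization. We use the following facts from \cite{OG}, \cite{LS}, \cite{Ra} and \cite{PR}.
\begin{itemize}
\item The singular locus of $M$ is $\mathrm{Sym}^2(S^{[2]})$, and its blow-up $\tilde M$ is of OG10 type.
\item The exceptional divisor is prime, and it is generically a $\PP^1$-bundle over the singular locus. It has square $-6$, and its orthogonal complement in $H^2(\tilde M,\Q)$ is $H^2(M,\Q)$.
\item Restriction to the diagonal $S^{[2]}\subset M$ is twice an isometry from $H^2(M,\Q)$ onto $H^2(S^{[2]},\Q)$.
\end{itemize}

Let $M'$ be a K\"ahler locally trivial deformation of $M$. Singular loci and their blow-ups deform with the variety in a locally trivial family. Locally on the base, such a family is also topologically trivial, compatibly with the singular strata. So the blow-up $N$ of $\mathrm{Sing}\,M'$ is of OG10 type, and its exceptional divisor $\Delta$ has the properties listed above. Moreover, the double cover $S^{[2]}\times S^{[2]}\to\mathrm{Sing}\,M$ deforms to a double cover $W\to\mathrm{Sing}\,M'$, with $W$ smooth and K\"ahler.

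The manifold $W$ is simply connected, with $c_1=0$ and $\sum h^{i,0}z^i=(1+z^2+z^4)^2$. By the decomposition theorem \cite{Be}, it is a product of two holomorphic symplectic fourfolds, and every automorphism permutes the factors. The polynomial $a\mapsto\int_Wa^8$ on $H^2(W)$ has two irreducible quadratic factors, one for each fourfold. The covering involution exchanges them, since it does so on $S^{[2]}\times S^{[2]}$. Hence $W\simeq Y_0\times Y_0$, where the fixed locus $Y_0$ is a deformation of $S^{[2]}$. By parallel transport, the restriction $H^2(M',\Q)\to H^2(Y_0,\Q)$ is twice a Hodge isometry.

Since $M$ has a crepant resolution, the period map for its marked locally trivial deformations is surjective (\cite{BL}, Theorem 1.1). So we can choose $M'$ such that $H^2(Y_0,\Z)$ is Hodge isometric to $H^2(Y,\Z)$. This gives (a). By Theorem \ref{known}, the manifold $N$ is projective and $Y_0$ is birational to $Y$.

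Let $E$ be a smooth model of the main component of $\Delta\times_{\mathrm{Sing}\,M'}W$ that maps to $Y^2$. The general fibre of $E\to W$ is $\PP^1$, so $\sigma_N|_E$ descends to $W$. It is nonzero and invariant under the exchange of the factors. This gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{main} (d)]
Take $N$, $\Delta$ and $E$ as in Lemma \ref{ogrady}. Let $h\in\NS(Y)$ have square $6k^2$. The space $\NS(N)_\Q$ is spanned by $h$ and $\Delta$, and $h+k\Delta$ is isotropic. This is where the hypothesis on $Y$ is used.

By Theorem \ref{known}(c), there is an isometry $H^2(N,\Z)\simeq\Lambda\oplus\mathbb{U}$ that sends a rational multiple of $h+k\Delta$ to $f$. The period of $N$ is orthogonal to $f$, so it has the form $\sigma_0+tf$ with $\sigma_0\in\Lambda_\CC$. The Hodge structure defined by $\sigma_0$ on $\Lambda_\Q\simeq f^\perp/\Q f$ is isometric to $T(Y)$. By Theorem \ref{cubics}(a), it belongs to a non-special cubic fourfold $X$. Put $J=J(X)$. By Theorem \ref{known}, the manifold $J_t$ is projective and birational to $N$.

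The strict transform $\Delta'\subset J_t$ of $\Delta$ is a prime divisor of square $-6$. We claim that it dominates $\PP^5$. Otherwise $\int\Delta'f^5a^4=0$ for an ample class $a$. By the Fujiki relation, this number is a nonzero multiple of $q(\Delta',f)\,q(a,f)^4$. So $q(\Delta',f)=0$. In the hyperbolic plane $\NS(J_t)_\Q$ this forces $\Delta'\in\Q f$, which contradicts $q(\Delta')<0$.

By Lemma \ref{twist}, we obtain a rational map $j\colon E\dashrightarrow J$. It is generically finite onto a divisor that dominates $\PP^5$. This divisor contains a non-torsion point of a very general fibre $A$. The positive multiples of that point are Zariski dense in $A$, by Lemma \ref{group}(b). So the images of the maps $j_m=[m]\circ j$, for $m\ge1$, have Zariski dense union in $J$.

Let $\Gamma$ give $(J,\sigma_J)\sim(\Sigma_X,\eta_X)^5$. There is a dense open set $J^\circ\subset J$ above which both maps from $\Gamma$ are \'etale. Choose $m$ such that the image of $j_m$ meets $J^\circ$. Let $G$ be a component of the fibre product of $j_m$ and $\Gamma\to J$ that dominates $E$.

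Then $G$ has dimension nine, dominates $Y^2$, and is generically finite onto its image in $\Sigma_X^5$. By Lemmas \ref{group}(a) and \ref{ogrady}(b), we have $j_m^*\sigma_J=g_1^*\sigma+g_2^*\sigma$ after rescaling $\sigma$. Lemma \ref{cut} with $(n,r)=(4,5)$ gives $(Y,\sigma)^2\sim(\Sigma_X,\eta_X)^4$. We conclude by Lemma \ref{half}.
\end{proof}

\section{CONSTRUCTION OF THE CORRESPONDENCES}

\begin{proof}[Proof of Theorem \ref{mainthm}]
A morphism of Hodge structures from $T(Y)$ is determined by the image of $\sigma$. By Lemma \ref{hodge}, it is therefore enough to prove
\begin{equation}\label{goal}
(Y,\sigma)\sim(Y',\lambda\varphi(\sigma))
\end{equation}
for one symplectic form $\sigma$.

First, assume that $Y$ has Picard number one and that every Hodge endomorphism of $T(Y)$ is a rational scalar. By Witt's theorem, $\NS(Y')_\Q$ is isometric to $\NS(Y)_\Q$. So Proposition \ref{main}(d) applies to both fourfolds and gives isogenous cubics $X$ and $X'$. By parts (c) and (d), there are symplectic forms with
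\[(Y,\sigma)\sim(\Sigma_X,\eta_X)^2\sim(Y',\sigma').\]
By Lemma \ref{hodge}, we have $\sigma'=\psi(\sigma)$ for a Hodge isomorphism $\psi$. Our assumption gives $\lambda\varphi=\mu\psi$ for some $\mu\in\Q^*$. Part (b) shows that $(Y',\sigma')\sim(Y',\mu\sigma')$, and (\ref{goal}) follows.

Next, we treat the general case. The quadric $\{q=6\}\subset\NS(Y)_{\mathbb{R}}$ has a rational point, so its rational points are dense. Hence it contains an ample rational class $h$. For the same reason $Y'$ has an ample rational class $h'$ of square $6$. By Witt's theorem, $\varphi$ extends to a Hodge isometry $h^\perp\to h'^\perp$.

The local Torelli theorem gives polarized deformations $Y_b$ and $Y'_b$ of $Y=Y_0$ and $Y'=Y'_0$ over a common $20$-dimensional ball $\mathcal{B}$, along which $\varphi$ remains a Hodge isometry. For very general $b$, the period of $Y_b$ is not an eigenvector of any non-scalar rational endomorphism of $h^\perp$. So the first case applies to $(Y_b,Y'_b)$. It yields an effective $4$-cycle on $Y_b\times Y'_b$ whose class $\gamma$ satisfies
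\begin{equation}\label{class}
(\pr_1^*a-\lambda\,\pr_2^*\varphi(a))\cdot\gamma=0\quad\text{for all }a\in h^\perp,\qquad\pr_{1*}\gamma\neq0.
\end{equation}

These conditions are preserved by parallel transport. For a fixed integral class $\gamma$, the set of $b$ for which it is the class of an effective cycle is closed and analytic, because the relative Chow space in a given degree is proper. There are only countably many classes. By Baire's theorem, some $\gamma$ satisfying (\ref{class}) is effective for all $b\in\mathcal{B}$.

At $b=0$, write $\gamma=\sum m_i[\Gamma_i]$ with $m_i>0$. Put $\xi=\pr_1^*\sigma-\lambda\,\pr_2^*\varphi(\sigma)$, and let $\omega$ be a K\"ahler form on $Y\times Y'$. By (\ref{class}),
\[\sum m_i\int_{\Gamma_i}\xi\wedge\bar\xi\wedge\omega^2=0.\]
Each integral is nonnegative, and it is zero only if $\xi|_{\Gamma_i}=0$. So $\xi$ vanishes on every $\Gamma_i$. One of them dominates $Y$ by (\ref{class}), and this proves (\ref{goal}).
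\end{proof}

\begin{proof}[Proof of Corollary \ref{cubic}]
By \cite{BD}, the cubics are isogenous exactly when $T(F(X))$ and $T(F(X'))$ are Hodge isometric. Theorem \ref{mainthm} with $\lambda=1$ shows that (a) implies (b). Lemma \ref{hodge} gives the converse.

Assume that there are no planes. Voisin (\cite{Vo16}, Proposition 4.8) constructed a rational map $F(X)^2\dashrightarrow Z(X)$ of degree six that pulls back a symplectic form to $\pr_1^*\sigma-\pr_2^*\sigma$. If $\Gamma$ is a cover of degree $d$ as in (b), then $\Gamma^2$ gives a cover of degree $6d^2$ as in (c). Finally, the primitive part of $H^2(Z(X),\Z)$ is Hodge isometric to $\Lambda_X$ (\cite{AG}, Theorem 1). So (c) implies (a) by Lemma \ref{hodge}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
We first treat $X_0$, using triangles of lines as in \cite{Vo18}. Let $P\subset X_0$ be the plane. The lines in the fibres of the quadric fibration defined by $P$ form a $\PP^1$-bundle $\tilde D\to S$ (\cite{Ku}, Section 4). Its image in $F(X_0)$ contains every line that meets $P$ in a single point. The form $\sigma|_{\tilde D}$ descends to a form $\eta$ on $S$.

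Let $\ell\subset X_0$ be a general line. For $x\in P$, the condition $\ell\subset T_xX_0$ consists of two quadratic equations, so it has a solution. The plane spanned by $x$ and $\ell$ cuts $X_0$ in a cubic curve that is singular at $x\notin\ell$. This curve is $\ell+\ell_1+\ell_2$, where each $\ell_i$ meets $P$ only at $x$.

Hence some subvariety of $F(X_0)\times\tilde D^2$ parametrizing such triangles dominates $F(X_0)$. The class of $\ell+\ell_1+\ell_2$ in $\mathrm{CH}_1(X_0)$ is constant. By Mumford's theorem, applied to this family of $1$-cycles, the sum of the three pull-backs of $\sigma$ vanishes on the subvariety. So $\eta\neq0$ and $(F(X_0),\sigma)\sim(S,-\eta)^2$.

By Corollary \ref{cubic}, the same relation holds for $F(X)$ with a suitable form $\sigma$. Theorem \ref{mainthm} with $\varphi=\mathrm{id}$ and $\lambda=-1$ gives $(F(X),-\sigma)\sim(F(X),\sigma)$. If $X$ contains no plane, Voisin's map now yields
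\[(Z(X),\sigma_Z)\sim(F(X),\sigma)\times(F(X),-\sigma)\sim(S,-\eta)^4.\qedhere\]
\end{proof}

\end{document}
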